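\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\parskip\smallskipamount
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zm}{\Z^{-}}

\title{\sc On the critical behaviour of reverse immunization contact processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract:} The contact process on the integers with first infections at rate $\lambda$ and reinfections at rate $\mu$ is considered, for any $\lambda$ below the critical value $\mu_c$ of the contact process. For $\mu=\mu_c$ the probability of being alive at time $t$ is shown to be a stretched exponential. Its logarithm is determined, up to powers of $\log t$, by two characteristics of the ordinary critical process which do not involve $\lambda$. This establishes the law predicted by Jim\'enez-Dalmaroni and Hinrichsen and rules out power laws with continuously varying exponents. As $\mu\downarrow\mu_c$ the probability of survival is shown to vanish faster than every power of $\mu-\mu_c$. A comparison with the survival probability of the contact process, valid in all dimensions, is also given.

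\section{Introduction and main results}

\subsection{Model description}

The three state contact process with parameters $(\lambda,\mu)$ is the Markov process $\zeta_t$ on $\{-1,0,1\}^{\Z^d}$ in which a site with $k$ nearest neighbours in state $1$ makes the transitions
\[
\begin{array}{rl}
-1\rightarrow 1 & \mbox{ at rate } \lambda k,\\
0\rightarrow 1 & \mbox{ at rate } \mu k,\\
1\rightarrow 0 & \mbox{ at rate } 1.
\end{array}
\]
The states $1$, $0$ and $-1$ stand for infected, recovered and never infected. The case $\lambda=\mu$ is the contact process, whose critical value is denoted by $\mu_c$. The case $\lambda<\mu$ is known as reverse immunization. Except in Theorem \ref{thmd} we take $d=1$.

Let $\zeta^O_t$ be the process started with the origin infected and all other sites never infected, and let $I_t$ be its set of infected sites. Let $S_t=\bigcup_{s\le t}I_s$ and $L=\sup\{|x|:x\in\bigcup_tS_t\}$. We write $\theta(\lambda,\mu)=\pr(I_t\ne\emptyset\mbox{ for all }t)$ and $\theta(\mu)=\theta(\mu,\mu)$. Further, let $\bar\zeta_t$ be the process started with $\Zm=\{0,-1,\dots\}$ infected and all other sites never infected. Its set of infected sites is $\bar I_t$, and $\bar x_t$ is its \emph{frontier}, that is, the rightmost site not in state $-1$.

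\subsection{Known results}

The model was introduced by Grassberger, Chat\'e and Rousseau \cite{GCR} and by Durrett and Schinazi \cite{DS}; see also Stacey \cite{S}. Away from the line $\mu=\mu_c$ the one-dimensional process resembles the contact process. For every $\lambda>0$ it dies out if $\mu<\mu_c$ and survives if $\mu>\mu_c$, by \cite{DS}. Tzioufas \cite{T} showed that in the first case the extinction time has an exponential tail. In the second case, for $\lambda\le\mu$, he proved complete convergence, and the strong law and central limit theorem for the rightmost infected site. He also showed that the speed $\alpha=\alpha(\lambda,\mu)$ of this site satisfies
\begin{equation}\label{tz}
\alpha\le(\lambda/\mu)\beta,
\end{equation}
where $\beta=\beta(\mu)$ is the speed of the contact process.

The behaviour on the line $\mu=\mu_c$ has been debated in the physics literature. For $\lambda=\mu_c$ the probability of being alive at time $t$ lies between two powers of $t$, see \cite{DTT}. Simulations of related models with many absorbing states suggested power laws whose exponents vary continuously with the medium being invaded \cite{MDHM}. This does happen for a random walk with a movable partial reflector \cite{DbA}. The simulations in \cite{GCR}, however, did not support power laws. Jim\'enez-Dalmaroni and Hinrichsen \cite{JH}, working in discrete time, predicted a stretched exponential with exponent about $0.053$. Their argument assumes that $\lambda$ is small and that the two frontiers may be treated as fixed absorbing walls. We know of no earlier rigorous result that decides between the two scenarios.

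Andjel and Rolla \cite{AR} and Heeszel \cite{He} have studied a different perturbation of the critical contact process, in which the rate is raised at the current extreme infected sites.

\subsection{Main results}

Two quantities associated with the \emph{ordinary critical} contact process enter the statements. Let $T(n)$ be its median extinction time on $\{0,\dots,n\}$, started from all sites infected. Let $\pi(t)$ be the probability that the process on $\Zm$ started from $\{0\}$ is alive at time $t$. For $n\ge1$ put
\[
\pi_n=\pi(T(n)),\qquad M(n)=T(n)\pi_n,\qquad D(n)=\sum_{k=1}^n\frac1{M(k)},
\]
and let $n_t$ be the largest $n$ with $n/\pi_n\le t$. In the picture of \cite{JH}, an epidemic which has explored $k$ sites waits for a time $1/\pi_k$ to gain the next one, and meanwhile dies at rate $1/T(k)$. Thus $D(n)$ is the hazard accumulated in gaining $n$ sites.

We write $f(x)\approx g(x)$ if there is a constant $C$, which may depend on $\lambda$, such that $(\log x)^{-C}\le f(x)/g(x)\le(\log x)^C$ for all large $x$.

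\begin{thm}\label{thmcrit}
Suppose that $0<\lambda<\mu=\mu_c$. Then

(i) $-\log\pr(L\ge n)\approx D(n)$;

(ii) $-\log\pr(I_t\neq\emptyset)\approx D(n_t)$;

(iii) there is $\varepsilon>0$, not depending on $\lambda$, such that for all large $n$ and $t$,
\[
\pr(L\ge n)\le e^{-n^{\varepsilon}},\qquad e^{-t^{1-\varepsilon}}\le\pr(I_t\ne\emptyset)\le e^{-t^{\varepsilon}}.
\]
\end{thm}

It is believed, but not known, that $T(n)=n^{z+o(1)}$ and $\pi_n=n^{-\chi+o(1)}$, with $z$ near $1.581$ and $\chi$ near $0.669$. If these exponents exist, the theorem gives $z<1+\chi$ and
\[
\pr(I_t\ne\emptyset)=\exp\big(-t^{\,1-z/(1+\chi)+o(1)}\big)
\]
for every $\lambda<\mu_c$, however close to $\mu_c$. This is the exponent in formula (30) of \cite{JH}. The next theorem explains it: the frontier advances at the rate at which a fixed wall would be touched.

\begin{thm}\label{thmfront}
If $0<\lambda<\mu=\mu_c$, then $\E\bar x_t\approx\int_0^t\pi(s)\,ds$.
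\end{thm}

For the contact process $\theta(\mu)\ge c(\mu-\mu_c)$ near $\mu_c$. Reverse immunization leaves the critical value in place, but makes the survival probability vanish there to infinite order. Moreover (\ref{tz}) is then off by a power.

\begin{thm}\label{thmnear}
There is $\varepsilon>0$ such that, for each $\lambda\in(0,\mu_c)$ and all sufficiently small $\delta=\mu-\mu_c>0$,

(i) $\exp(-\delta^{-1/\varepsilon})\le\theta(\lambda,\mu)\le\exp(-\delta^{-\varepsilon})$;

(ii) $\alpha(\lambda,\mu)\le\delta^{\varepsilon}\beta(\mu)$.
\end{thm}

We have not been able to extend these results to $d\ge2$. The following weaker statement holds in every dimension. It shows that, for $\lambda\ne\mu_c$, $\theta(\lambda,\mu)$ and $\theta(\mu)$ are never of the same order as $\mu\downarrow\mu_c$.

\begin{thm}\label{thmd}
Let $d\ge1$, $\mu>\mu_c$, $\lambda>0$ and $\nu=\mu/\lambda$. If $\lambda\le\mu$, then $\theta(\lambda,\mu)\le(1+\nu)^{\nu-1}\theta(\mu)^{\nu}$. If $\lambda\ge\mu$, then $\theta(\lambda,\mu)\ge2^{\nu-1}\theta(\mu)^{\nu}$.
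\end{thm}

The starting point of the proofs is the argument for (\ref{tz}) in \cite{T}. There, each infection which fails at the frontier costs at least one unit of expected displacement, by a lemma of Durrett \cite{D80}. This bound is attained by a solid interval with random walk endpoints, so it cannot exclude power laws. Our main step, Lemma \ref{gain}, is that at criticality a failed infection costs a positive \emph{power} of the scale. The infected set has holes on most scales, and the dual process can hide in any selection of these holes. The resulting polynomial bound separates the motion of the frontier from that of the infection, and a renormalization in $O(\log\log n)$ steps then identifies the true order.

Section \ref{Spre} contains the graphical construction and the results that we quote, chiefly the box-crossing theorem of Duminil-Copin, Tassion and Teixeira \cite{DTT}. Section \ref{Shalf} gives estimates for the half line, and Section \ref{Sblock} contains the main step. The four theorems are proved in Sections \ref{Sfront}--\ref{Sd}.

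\section{Preliminaries}\label{Spre}

Until Section \ref{Sd} we assume that $d=1$ and $0<\lambda<\mu_c\le\mu\le\mu_c+1$. Positive constants $c,C$ may change from line to line. They may depend on $\lambda$, except in statements about the contact process alone.

\subsection{The graphical construction}

On $\Z\times\mathbb R$ take independent Poisson processes of \emph{recovery marks} at rate $1$ on each site, and of \emph{$\lambda$-arrows} and \emph{$(\mu-\lambda)$-arrows}, at these rates, on each directed edge. A recovery mark turns a $1$ into a $0$. An arrow from an infected site infects its target, except that a $(\mu-\lambda)$-arrow has no effect on a site in state $-1$. In that case we call the arrow \emph{blocked}.

A \emph{path} moves forward in time, avoids recovery marks, and may follow arrows of either type. The position of a path $\gamma$ at time $t$ is $\gamma(t)$. The set $\xi^A_t$ of sites reached at time $t$ from $A\times\{0\}$ is the contact process with parameter $\mu$. The law of the paths is invariant under time reversal. Every infected site of a three state process is the end of a path of infected sites. Conversely, a path which starts at an infected site and enters no site in state $-1$ stays infected.

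Let $R_t=\max\xi_t^{\Zm}$, and define $R^-_t$ in the same way using only paths in $\Zm$. From \cite{D80} and Chapter VI of \cite{L} we have, for $\mu\ge\mu_c$,
\begin{equation}\label{edge}
\E R_t\ge\beta t\ge(\mu-\mu_c)t.
\end{equation}
Also, $R_t$ increases by unit jumps at rate $\mu$. A random variable is \emph{increasing} if it does not decrease when arrows are added or recovery marks removed. We use the Harris--FKG inequality and the van den Berg--Kesten inequality in this setting, see \cite{BG} and \cite{L99}.

\subsection{Monotonicity, coupling results}

Each mark and each arrow acts on configurations as a monotone map for the order $-1<0<1$. Hence the process is monotone in its initial configuration (\cite{S}, \cite{T}), and its state at any time is increasing. With the strong Markov property this gives the \emph{restart property}: given the past at a stopping time, the advance of the frontier in the next $t$ units of time is stochastically at most $\bar x_t$.

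The next lemma is a variant of Lemma 2.3 in \cite{T}.

\begin{lem}\label{shield}
Let $\zeta$ and $\zeta'$ be coupled by the graphical construction during $[s,t]$, and let $\gamma$ be a path which is infected in $\zeta$ throughout $[s,t]$. If $\zeta_s\ge\zeta'_s$ on $[\gamma(s),\infty)$, then $\zeta_t\ge\zeta'_t$ on $[\gamma(t),\infty)$.
\end{lem}

\begin{proof}
A site to the right of $\gamma$ is updated monotonically from sites at which the inequality holds. On $\gamma$, which moves by unit steps, $\zeta$ takes the largest value.
\end{proof}

\subsection{Crossings of boxes}

A \emph{vertical crossing} of a box $[x,y]\times[s,t]$ is a path in it from bottom to top. A \emph{horizontal crossing} is a path in it from one side to the other. Let $V(n,t)$ and $H(n,t)$ be the probabilities that $[0,n]\times[0,t]$ is crossed vertically, and from left to right. Thus $V(n,T(n))=1/2$ when $\mu=\mu_c$. By independence,
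\begin{equation}\label{cut}
V(n,kt)\le V(n,t)^k,\qquad H(kn,t)\le H(n,t)^k .
\end{equation}

Two paths cannot exchange their order without meeting. Suppose that $\gamma\ge x$ and $\gamma'\le y$ are paths on $[s,t]$ with $\gamma(s)\le\gamma'(s)$. Either they meet, or a left to right crossing of $[x,y]\times[s,t]$ leads from $\gamma$ to $\gamma'$, and a right to left crossing leads from $\gamma'$ to $\gamma$. We call this \emph{switching}. With $G=G(n,t)=\min\{H(2n,t),V(n,2t)\}$ it gives
\begin{equation}\label{glue}
\min\{V(n,kt),H(kn,kt)\}\ \ge\ \max\{G^{3k},\,1-3k(1-G)\}.
\end{equation}
For $V$, join vertical crossings of the boxes $[0,n]\times[it,(i+2)t]$, $0\le i<k$, by horizontal crossings of their overlaps in both directions. For $H$, join left to right crossings of $[in,(i+2)n]\times[it,(i+1)t]$ by vertical crossings of $[(i+1)n,(i+2)n]\times[it,(i+2)t]$. Then use Harris--FKG or a union bound.

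We say that $[x,y]$ is \emph{sealed during $[s,t]$ with margin $w$} if $[x-w,y+w]\times[s,t]$ has no vertical crossing, and neither $[x-w,x]\times[s,t]$ nor $[y,y+w]\times[s,t]$ has a horizontal crossing. In that case no path defined on all of $[s,t]$ visits $[x,y]$ during that time.

The following is Theorem 1.3 together with Remark 2.5 of \cite{DTT}. The proof there is written for oriented percolation; the extension to the contact process is stated in that paper, and is also used in \cite{He}.

\begin{thm}\label{dtt}
Let $\mu=\mu_c$. There are positive integers $w_t$, $t=1,2,\dots$, and $c>0$ such that $H(3w_t,t)\ge c$ and $V(w_t,3t)\ge c$. For each $K$ there is $c_K>0$ such that $H(w_t,Kt)\le1-c_K$ and $V(Kw_t,t)\le1-c_K$ for all $t$.
\end{thm}

We need this for boxes of every aspect ratio. That requires a form of the bound $w_t\le t^{1-c}$ of \cite{DTT} which is uniform over scales, so we include the argument.

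\begin{lem}\label{box}
(i) There are $1<a\le b$ such that $c(n/m)^a\le T(n)/T(m)\le C(n/m)^b$ for $1\le m\le n$.

(ii) For each $K$ there is $c_K>0$ such that $H(n,t)$ and $V(n,t)$ lie in $[c_K,1-c_K]$ whenever $T(n)/K\le t\le KT(n)$ and $0\le\mu-\mu_c\le1/(nt)$.
\end{lem}

\begin{proof}
Let first $\mu=\mu_c$. Comparing (\ref{cut}) with the lower bounds of Theorem \ref{dtt}, we find $k_0$ such that $w_s\ge3w_t$ for $s\ge k_0t$, and $w_s\le k_0w_t$ for $s\le2t$. Also $0\le\E R_t\le Cw_t$, by (\ref{edge}) and (\ref{cut}). We claim that
\begin{equation}\label{strict}
\E R_{2t}\le2\E R_t-cw_t .
\end{equation}
Put $w=w_t$ and start the contact process from $(-\infty,7w]$. Compare it with the larger process in which all sites to the left of the right endpoint are infected again at time $t$. At time $2t$ the right endpoints differ by $2\E R_t-\E R_{2t}$ in mean. Consider the following events, all margins being $w$.
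\begin{itemize}
\item During $[0,t]$: $[-3w,4w]$ is sealed, $[6w,7w]$ is crossed vertically, and $[8w,9w]$ is not crossed horizontally.
\item During $[t,2t]$: $[4w,9w]$ is sealed, $[0,w]$ is crossed vertically, and $[-3w,-2w]$ is not crossed horizontally.
\end{itemize}
These six events are independent, and each has probability at least $c$ by Theorem \ref{dtt} and Harris--FKG. On their intersection the first process ends to the left of $-2w$, while the second has an infected site in $[0,w]$. This proves (\ref{strict}).

Dividing (\ref{strict}) by $2t$ and summing over dyadic multiples of $t$ gives
\[
\sum_{j\ge0}\frac{w_{2^jt}}{2^jt}\le C\,\frac{w_t}{t}\qquad\mbox{for every }t.
\]
So the tails of this series decrease geometrically. Altogether there are $1<a\le b$ with
\begin{equation}\label{wreg}
c(t/s)^{1/b}\le w_t/w_s\le C(t/s)^{1/a},\qquad s\le t.
\end{equation}

Now let $n/w_t$ and $s/t$ lie in $[1/K,K]$. By (\ref{wreg}) we can choose $K'$, depending only on $K$, so that $t'=\lfloor t/K'\rfloor$ satisfies $w_{t'}\le n$ and $\lceil n/w_{t'}\rceil\le s/t'$ when $t\ge K'$. Theorem \ref{dtt} and (\ref{glue}) at the scale $t'$ then bound $H(n,s)$ and $V(n,s)$ away from $0$ and $1$. For bounded $t$ such bounds are trivial. If $K'$ and $t$ are large, then also $V(n,K't)<1/2$ by (\ref{cut}), and $V(n,t')>1/2$ because $[0,n]$ contains many disjoint intervals of length $w_{t'}$. Hence $T(n)/t$ is bounded above and below. This proves (i), and (ii) for $\mu=\mu_c$.

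Finally, raising $\mu$ by at most $1/(nt)$ adds no arrow to the box with probability at least $e^{-2}$. This gives (ii) in general.
\end{proof}

By (\ref{cut}), and by looking for vertical crossings in disjoint intervals of $\Zm$, we get for $\mu=\mu_c$
\begin{equation}\label{width}
\E R_{t}\le Cn\quad\mbox{and}\quad\E R^-_{t}\ge-Cn,\qquad t\le2T(n).
\end{equation}

\section{Half line estimates}\label{Shalf}

In this section $\mu=\mu_c$ and all paths lie in $\Zm$. The arguments are oriented versions of standard ones for arm events in planar percolation, see Kesten \cite{K}. Lemma \ref{box} and Harris--FKG are used without further mention. Let $p(m,t)$ be the probability that some path starting in $[-m,0]\times[0,T(m)]$ lasts until time $t$.

\begin{lem}\label{arm}
(i) For $t\ge2T(m)$ we have $c\,\pi(t)\le\pi_m\,p(m,t)\le C\pi(t+T(m))$. In particular $\pi_{2m}\ge c\pi_m$.

(ii) Let $m\le n$ and $\max\{2T(m),T(n)/2\}\le t\le T(n)$. With probability at least $c\pi_n/\pi_m$ there is a path $\gamma$ on $[0,t]$ with $\gamma(0)\le-3n$ and $\gamma(t-T(m))\ge-2m$.

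(iii) For $t\geq0$, with probability at least $c\pi_me^{-Ct/T(m)}$ a path from $(0,0)$ stays in $[-m,0]$ until time $t$.
\end{lem}

\begin{proof}
(i) Write $T=T(m)$, and suppose that there are:
\begin{itemize}
\item[(a)] a path from $(0,0)$ lasting until time $T$, and a right to left crossing of $[-2m,0]\times[0,T]$;
\item[(b)] a vertical crossing $\sigma$ of $[-2m,-m]\times[0,3T]$;
\item[(c)] a path from $[-m,0]\times[T,2T]$ lasting until time $t+T$, and a left to right crossing of $[-2m,0]\times[2T,3T]$.
\end{itemize}
This has probability at least $c\pi_mp(m,t)$. We can switch from the path in (a) to $\sigma$ by time $T$, and afterwards from $\sigma$ to the path in (c). This gives the upper bound. Since $p(m,KT)\ge V(m,KT)\ge c_K$, it also gives $\pi_{2m}\ge c\pi_m$.

Let $E$ be the event that a path from $(0,0)$ reaches the top or the left side of $[-m,0]\times[0,T]$. On $E$, a vertical crossing of this box yields a path from $(0,0)$ lasting until $T$, so $\pr(E)\le2\pi_m$. The van den Berg--Kesten inequality gives $\pi(t)\le\pr(E)p(m,t)$, which is the lower bound.

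(ii) Reverse time. The events (b) and (c) produce a path which follows $\sigma$ until time $T$ and lasts until $t$. Their joint probability is at least $cp(m,t)\ge c\pi_n/\pi_m$. Add a vertical crossing of $[-6n,-3n]\times[0,t]$ and a right to left crossing of $[-6n,0]\times[t/2,t]$. We can switch to this vertical crossing, and the switch does not begin before time $T$.

(iii) We may assume $t\ge T$. Switch from the path in (a) to a vertical crossing of $[-m,0]\times[0,t]$ by means of a right to left crossing of $[-m,0]\times[0,T]$, and use (\ref{glue}).
\end{proof}

\begin{lem}\label{Mgrow}
For $m\le n$ we have $M(n)\ge c(n/m)^cM(m)$. Consequently $M(n)\ge c$ and
\begin{equation}\label{Mint}
M(n)\le\int_0^{T(n)}\pi(s)\,ds\le CM(n).
\end{equation}
\end{lem}

\begin{proof}
For $i\in\Z$ let $E_i$ be the event that a path in $[-2n,0]$ joins $\{0\}\times[iT(m),(i+1)T(m)]$ to time $3T(n)$. With probability at least $c$, the interval $[-2n,0]$ is crossed from right to left during $[0,T(n)]$, is crossed vertically during $[0,3T(n)]$, and is not crossed vertically during $[-T(n),0]$. In that case there is a least $i$ for which $E_i$ occurs, and $s=iT(m)$ lies in $[-2T(n),T(n)]$.

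Fix such an $i$. For $m\le k\le n$, with probability at least $c$ there are a right to left crossing of $[-2k,0]\times[s-2T(k),s-T(k)]$, a vertical crossing of $[-2k,-k]\times[s-2T(k),s+2T(k)]$, and a left to right crossing of $[-2k,0]\times[s+T(k),s+2T(k)]$. Together they contain a path which leaves site $0$ before time $s$ and returns to it between times $s+T(m)$ and $3T(n)$. Any path realizing $E_i$ meets this one, so $i$ is then not the least index.

These increasing events are independent when $k$ runs through a geometric progression of large enough ratio. So none of them occurs with probability at most $C(m/n)^c$. Also $\pr(E_i)\le p(m,2T(n))\le C\pi_n/\pi_m$. Summing over $i$,
\[
c\le C\,\frac{T(n)}{T(m)}\,\frac{\pi_n}{\pi_m}\Big(\frac mn\Big)^c .
\]
This is the first claim. For (\ref{Mint}), note that $\pi$ is decreasing, and sum the bound $\int_{T(k)}^{T(2k)}\pi(s)\,ds\le CM(k)$ over powers of two $k\le n$.
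\end{proof}

\section{Blocked arrows}\label{Sblock}

The aim of this section is the following estimate. Recall $b>1$ from Lemma \ref{box} and put $r=b+1$.

\begin{prop}\label{main}
There is $\kappa\in(0,1/2]$, not depending on $\lambda$, such that for all large $N$, all $\mu\in[\mu_c,\mu_c+1/N]$ and all $t\ge\sqrt N$,
\[
\E\bar x_t\le C\Big(N^{-\kappa}\,\E(R_{2t}-R^-_{2t})+\sqrt N+tN^{-r}\Big).
\]
\end{prop}

\begin{definition}
Let $B\subseteq\{1,2,\dots\}$, $s\ge0$ and $\Xi=\xi_s^{[0,\infty)}$. A site $y\in\Xi$ is \emph{free} if $y-k\notin\Xi$ for all $k\in B$. Let $\Delta_s(B)$ be the expected number of free sites.
\end{definition}

Let $B_v=\{\bar x_v+1-x:x\in\bar I_v\}$. This is the infected set at time $v$, seen from the first never infected site.

\begin{lem}\label{cost}
For all $t\geq0$,
\[
(\mu-\lambda)\,\E\int_0^t1(\bar x_v\in\bar I_v)\,\Delta_{2t-v}(B_v)\,dv\le\E(R_{2t}-R^-_{2t}).
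\]
\end{lem}

\begin{proof}
For $v\le t$ let $\rho_v$ be the rightmost site reached at time $2t$ by a path from $\bar I_v\times\{v\}$. Then $\rho_0=R_{2t}$ and $\rho_t\ge R^-_{2t}$. The function $\rho_v$ is nonincreasing and changes only at the times of blocked arrows. These occur at rate $(\mu-\lambda)1(\bar x_v\in\bar I_v)$.

Let $v$ be such a time and put $s=2t-v$. Given the past, the mean decrease of $\rho$ at $v$ is
\[
\sum_{k\in\Z}\pr\big(\xi^{\{0\}}_s\cap[k,\infty)\ne\emptyset,\ \xi_s^{-B}\cap[k,\infty)=\emptyset\big),\qquad B=B_v .
\]
By time reversal, the set of sites joined at time $0$ to $[k,\infty)\times\{s\}$ has the law of $k+\Xi$. So the term indexed by $k$ is the probability that $-k$ is a free site of $\Xi$, and the sum is $\Delta_s(B)$.
\end{proof}

The site $\min\Xi$ is always free, so $\Delta_s(B)\ge1$. This is Durrett's lemma, which leads to (\ref{tz}). To find more free sites we need holes in $B$.

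Let $Q$ be a large integer, to be fixed in Lemma \ref{bad}, and put $u_j=Q^{3j}$. Let $J$ be the largest integer with $u_{J+1}T(u_{J+1})\le\sqrt N$. For large $N$ we have $2^J\le u_{J+1}\le\sqrt N$ and, by Lemma \ref{box}(i),
\begin{equation}\label{J}
J\ge c\log N/\log Q,
\end{equation}
with $c$ not depending on $Q$. We call $j=1,\dots,J$ the \emph{levels}. All boxes below have area at most $N$, so Lemma \ref{box}(ii) applies to them.

\begin{definition}
Level $j$ is a \emph{gap level} of $B$ if there is an integer $g_j\in[Q^2u_j,2Q^2u_j]$ such that $B\cap[g_j-3Qu_j,g_j+3Qu_j]=\emptyset$. The set $B$ is \emph{sparse} if it has at least $J/2$ gap levels.
\end{definition}

\begin{definition}
Let $x\in\Z$, $s\ge\sqrt N$ and $u=u_j$. Level $j$ is \emph{good} at $(x,s)$ if

(a) neither $[x+u,x+Qu]$ nor $[x-Qu,x-u]$ is crossed horizontally during $[s-T(u),s]$;

(b) some interval of length $6Qu$ is sealed during $[s-T(Qu),s]$ with margin $Qu$, and lies together with its margins in $[x-2Q^2u,x-Q^2u]$.

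\noindent The point $(x,s)$ is \emph{bad} if more than $J/4$ levels are not good at it.
\end{definition}

The points of interest to us are random, and their neighbourhoods are not typical. As in Aizenman and Burchard \cite{AB}, we get around this by making most levels good at all points at once.

\begin{lem}\label{bad}
We can fix $Q$ so that, for large $N$, each point $(x,s)$ is bad with probability at most $N^{-2r-2}$.
\end{lem}

\begin{proof}
By (\ref{cut}), condition (a) fails with probability at most $4(1-c)^{Q-1}$. In (b) there is room for $\lfloor Q/9\rfloor$ disjoint trials, each succeeding with probability at least $c$ by Harris--FKG. These constants do not depend on $Q$. So for large $Q$ a level fails to be good with probability at most $e^{-cQ}$. Level $j$ involves only sites at distance between $u_j$ and $2Q^2u_j$ from $x$, so the levels are independent. Hence the point is bad with probability at most $2^Je^{-cQJ/4}$. Now use (\ref{J}) and take $Q$ large.
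\end{proof}

\begin{lem}\label{gain}
There is $\kappa\in(0,1/2]$ such that, for large $N$, all $s\ge\sqrt N$ and all sparse $B$,
\[
\Delta_s(B)\ge N^\kappa-\epsilon_s .
\]
Here $\epsilon_s\ge0$ does not depend on $B$, and $\int_t^{2t}\epsilon_s\,ds\le CtN^{-r}$ for $t\ge\sqrt N$.
\end{lem}

\begin{proof}
Fix $s$, $B$ and the integers $g_j$. For $y\in\Xi$ and a gap level $j$, let $y'$ be the first site of $\Xi$ in $[y+3Qu_j,\infty)$. We call $y'$ the \emph{$j$-child} of $y$ if $g_j\le y'-y\le g_j+2Qu_j$. Otherwise $y$ has no $j$-child.

\emph{Step 1: descendants of $\min\Xi$ are free.} Let $y_0=\min\Xi$. Let $y_i$ be the $j_i$-child of $y_{i-1}$ for $i=1,\dots,k$, where $j_1>\dots>j_k$. The steps at all levels below $j$ add up to at most
\begin{equation}\label{small}
\sum_{l<j}3Q^2u_l\le u_j .
\end{equation}
Any $x\in\Xi$ with $x<y_k$ lies in some $[y_{i-1},y_i)$. With $j=j_i$, it then lies in $[y_{i-1},y_{i-1}+3Qu_j)$. By (\ref{small}), $0\le y_k-y_i\le u_j$, so $|y_k-x-g_j|\le3Qu_j$. Thus $y_k-x\notin B$, and $y_k$ is free. By (\ref{small}) again, different sequences of levels lead to different sites.

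\emph{Step 2: producing a child.} For $y\in\Xi$ let $\gamma_y$ be the leftmost path from $[0,\infty)\times\{0\}$ to $(y,s)$. It exists because the minimum of two paths is a path. For $y\in\Z$ let $\mathcal G_y$ be generated by the event $\{y\in\Xi\}$ and, on this event, by $\gamma_y$ and the marks and arrows lying on it or to its left. Whether a given curve equals $\gamma_y$ is decided by the marks and arrows on it or to its left. Therefore, given $\mathcal G_y$, the remaining ones have their original Poisson law.

Write $u=u_j$ and $g=g_j$. Call $y$ \emph{$j$-regular} if $|\gamma_y-y|<2Qu$ throughout $[s-T(u),s]$. We claim that there is $q\in(0,1)$, depending only on $Q$, such that for each gap level $j$,
\begin{equation}\label{child}
\pr(y\mbox{ has a $j$-child}\mid\mathcal G_y)\ge q\quad\mbox{on }\{y\in\Xi,\ y\mbox{ is $j$-regular}\}.
\end{equation}
Complete the part of the construction to the right of $\gamma_y$ with an independent copy of the rest. In the completed construction consider the events:
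\begin{itemize}
\item $[y-2Qu,y+g+2Qu]$ is crossed from left to right during $[s-T(u),s-T(u)/2]$;
\item $[y+g+Qu,y+g+2Qu]$ is crossed vertically during $[s-T(u),s]$;
\item $[y+3Qu,y+g]$ is sealed during $[s-T(u)/2,s]$ with margin $u$.
\end{itemize}
The first two are increasing and the third is independent of them. By Lemma \ref{box} and Harris--FKG, all three occur with probability at least some $q=q(Q)>0$. The last two involve only the region to the right of $\gamma_y$. So does the horizontal crossing after its last meeting with $\gamma_y$, and this part of it meets the vertical crossing. Hence, in the true construction, $\Xi$ misses $[y+3Qu,y+g]$ and meets $[y+g+Qu,y+g+2Qu]$. This proves (\ref{child}).

\emph{Step 3: a weighted count.} For $y\in\Xi$ put $W_0(y)=1$. If $j$ is not a gap level, put $W_j(y)=W_{j-1}(y)$. If $j$ is a gap level, put
\[
W_j(y)=\begin{cases}(1+q)W_{j-1}(y)&\mbox{if $y$ is not $j$-regular,}\\
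W_{j-1}(y)+W_{j-1}(y')&\mbox{if $y$ is $j$-regular with $j$-child $y'$,}\\
W_{j-1}(y)&\mbox{otherwise.}\end{cases}
\]
Let $k_j$ be the number of gap levels not exceeding $j$. We show by induction on $j$ that
\begin{equation}\label{W}
\E(W_j(y)\mid\mathcal G_y)\ge(1+q)^{k_j}\quad\mbox{on }\{y\in\Xi\},\mbox{ for all }y\in\Z .
\end{equation}
If $x\in\Xi$, then each site of $\Xi$ to the left of $x$ has its leftmost path on or to the left of $\gamma_x$. So for $E\in\mathcal G_y$ the event $E\cap\{y\in\Xi,\ x\mbox{ is the $j$-child of }y\}$ belongs to $\mathcal G_x$. Apply the induction hypothesis at $x$, sum over $x$ and use (\ref{child}). It follows that, when $y$ is $j$-regular, the child contributes at least $q(1+q)^{k_{j-1}}$ to the conditional mean. This proves (\ref{W}).

Since $\{y_0=y\}\in\mathcal G_y$ and $B$ is sparse, $W=W_J(y_0)$ satisfies $\E W\ge(1+q)^{J/2}$. Also $W\le2^J\le\sqrt N$.

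\emph{Step 4: removing the weights.} By Step 1, $W$ is a sum of weights attached to distinct free sites $y^*\in[y_0,y_0+\sqrt N]$. Each weight is a power of $1+q$. A factor at level $j$ comes from a site $y$ which is not $j$-regular and for which $0\le y^*-y\le u_j$, by (\ref{small}). The path $\gamma_y$ then violates condition (a) at $(y^*,s)$, so level $j$ is not good at $(y^*,s)$.

Let $F_s$ be the event that $(y,s)$ is bad for some $y\in[y_0,y_0+\sqrt N]$. Off $F_s$ all weights are at most $(1+q)^{J/4}$. Hence
\[
\Delta_s(B)\ge(1+q)^{-J/4}\,\E(W;F_s^c)\ge(1+q)^{J/4}-\epsilon_s,\qquad\epsilon_s:=\sqrt N\,\pr(F_s).
\]
By (\ref{J}), $(1+q)^{J/4}\ge N^\kappa$ for some $\kappa\in(0,1/2]$.

It remains to bound $\epsilon_s$. Put $\tau=\sqrt N$. Badness at time $s$ is independent of the construction up to time $s-\tau$. Take a union bound over the sites within distance $2N^{r+1}$ of $\min\xi^{[0,\infty)}_{s-\tau}$. By Lemma \ref{bad}, Markov's inequality and reflection,
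\[
\pr(F_s)\le CN^{-r-1}+N^{-r-1}\,\E|R_s-R_{s-\tau}| .
\]
Now $\E(R_s-R_{s-\tau})^+\le\mu\tau$. Since $0\le\E R_s\le\mu s$, we also have $\int_t^{2t}\E(R_{s-\tau}-R_s)\,ds\le\mu\tau t$. Therefore $\int_t^{2t}\E|R_s-R_{s-\tau}|\,ds\le3\mu\tau t$, and the bound on $\epsilon_s$ follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $v\ge\tau=\sqrt N$. If $(\bar x_v+1,v)$ is not bad, then $B_v$ is sparse by condition (b). Since $\E(\bar x_v-\bar x_{v-\tau})\le\lambda\tau$, the union bound used above gives
\[
\pr(B_v\mbox{ is not sparse})\le CN^{-r-1/2}.
\]
Also $\E\bar x_t=\lambda\int_0^t\pr(\bar x_v\in\bar I_v)\,dv$. In Lemma \ref{cost} keep only the times $v\ge\tau$ at which $B_v$ is sparse, and apply Lemma \ref{gain}. We obtain
\[
N^\kappa\big(\lambda^{-1}\E\bar x_t-\sqrt N\big)-CtN^{-r}\le\frac{\E(R_{2t}-R^-_{2t})}{\mu_c-\lambda},
\]
which gives the result.
\end{proof}

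\section{Proof of Theorem \ref{thmfront}}\label{Sfront}

In this section and the next, $\mu=\mu_c$. Put $A(n)=\E\bar x_{T(n)}$. Proposition \ref{main} with $N=n$ and $t=T(n)$, together with (\ref{width}), gives
\begin{equation}\label{Apoly}
A(n)\le Cn^{1-\kappa}.
\end{equation}
With $h(n)=\lceil2A(n)\rceil$, Markov's inequality and the restart property give
\begin{equation}\label{tail}
\pr\big(\bar x_{T(n)}\ge jh(n)\big)\le2^{-j},\qquad j=0,1,\dots
\end{equation}
Let $\eta_{n,x}$ be the configuration equal to $1$ on $(-\infty,x-3n]$, to $0$ on $(x-3n,x]$ and to $-1$ on $(x,\infty)$. Let $A'(n)$ be the mean position of the frontier at time $T(n)$ for the process started from $\eta_{n,0}$. Then $0<A'(n)\le A(n)$.

\begin{prop}\label{ren}
For large $n$ and $m=\lceil n^{1-\kappa/2}\rceil$,
\[
\frac{A(n)}{M(n)}\le C\,\frac{A(m)}{M(m)}\qquad\mbox{and}\qquad\frac{A'(n)}{M(n)}\ge c\,\frac{A'(m)}{M(m)} .
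\]
\end{prop}

\begin{proof}
By (\ref{Apoly}) and (\ref{tail}),
\begin{equation}\label{still}
\pr(\bar x_{T(n)}\ge m)\le C\exp(-cn^{\kappa/2}).
\end{equation}
Call $[iT(m),(i+1)T(m)]$ the $i$th \emph{step}.

Let $E_i$ be the event that $\bar x_v\in\bar I_v$ and $\bar x_v<m$ at some time $v$ of the $i$th step. During this step $\min\{\bar x_v,m\}$ can increase only after the first such time. By the restart property its mean increase is at most $A(m)\pr(E_i)$. On $E_i$ there is a path in $(-\infty,m]$ which starts at time $0$ and visits $[0,m]$ during the step. By time reversal and Lemma \ref{arm}(i), for $i\ge1$,
\[
\pr(E_i)\le p(m,(i+1)T(m))\le C\pi(iT(m))/\pi_m .
\]
Summing over $0\le i\le T(n)/T(m)$ and using Lemma \ref{Mgrow}, we get
\[
\E\min\{\bar x_{T(n)},m\}\le CA(m)M(n)/M(m).
\]
Further, $\E(\bar x_{T(n)}-m)^+\le\pr(\bar x_{T(n)}\ge m)A(n)\le A(n)/2$, by the restart property and (\ref{still}). The first inequality follows.

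For the second, let $\zeta$ be the process started from $\eta_{n,0}$ and let $x_v\le\bar x_v$ be its frontier. Consider a step $[s,t]$ with $T(n)/2\le t\le T(n)$. For large $n$ there are at least $cT(n)/T(m)$ of these, and $t\ge2T(m)$. Let $E$ be the event in Lemma \ref{arm}(ii), with path $\gamma$. This path lies in $\Zm$, so it is infected in $\zeta$.

Start $\zeta'$ at time $s$ from $\eta_{m,x_s}$, and let $Y$ be the advance of its frontier during the step. On $E\cap\{x_s\le m\}$ we have $x_s-3m\le\gamma(s)$, so $\zeta_s\ge\zeta'_s$ on $[\gamma(s),\infty)$. Lemma \ref{shield} then gives $x_t-x_s\ge Y$. Given the construction up to time $s$, both $Y$ and $E$ are increasing, and $Y$ has mean $A'(m)$. By Harris--FKG,
\[
\E(x_t-x_s)\ge A'(m)\big(\pr(E)-\pr(\bar x_{T(n)}>m)\big)\ge cA'(m)\,\pi_n/\pi_m .
\]
In the last inequality we used (\ref{still}) and $\pi_n\ge c/T(n)\ge cn^{-b}$. Summing over the steps completes the proof.
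\end{proof}

The map $n\mapsto\lceil n^{1-\kappa/2}\rceil$ reaches a fixed bounded range after $O(\log\log n)$ iterations. Hence
\begin{equation}\label{AM}
A(n)\approx A'(n)\approx M(n).
\end{equation}
For $t=T(n)$, Theorem \ref{thmfront} follows from (\ref{AM}) and (\ref{Mint}). It follows for all $t$ because both sides are increasing in $t$ and $M(n+1)\le CM(n)$. \qed

\section{Proof of Theorem \ref{thmcrit}}

Put $D^*(n)=\max_{k\le n}k/M(k)$. By Lemma \ref{Mgrow}, $M(j)\le CM(k)$ for $j\le k$. So, for $n\ge2$,
\begin{equation}\label{Dstar}
cD^*(n)\le D(n)\le CD^*(n)\log n .
\end{equation}
By (\ref{Apoly}) and (\ref{AM}), for large $n$,
\begin{equation}\label{Dbig}
D(n)\ge cn/M(n)\ge n^{\kappa/2}.
\end{equation}

\begin{proof}[Upper bounds on the probabilities in (i) and (ii)]
Let $k\ge1$ and $h=h(k)$. By (\ref{tail}), $\E\exp(\bar x_{T(k)}/2h)\le e^3$. By the restart property, $\bar x_{jT(k)}$ is stochastically at most a sum of $j$ independent copies of $\bar x_{T(k)}$. Taking $j=\lfloor k/12h\rfloor$ we get
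\[
\pr(\bar x_{jT(k)}\ge k)\le e^{3j-k/2h}\le e^{-k/4h}.
\]
If $L\ge k$, then either $k$ or $-k$ is infected by time $jT(k)$, or $[-k,k]\times[0,jT(k)]$ is crossed vertically. Since $\zeta^O_t\le\bar\zeta_t$, symmetry, (\ref{cut}) and Lemma \ref{box} give
\[
\pr(L\ge k)\le2e^{-k/4h}+e^{-cj}\le Ce^{-ck/h(k)} .
\]
Let $k\le n$ attain the maximum $D^*(n)$. By (\ref{AM}), (\ref{Dstar}) and (\ref{Dbig}), for large $n$,
\[
\pr(L\ge n)\le\pr(L\ge k)\le\exp\big(-D(n)/(\log n)^C\big).
\]
For $n=n_t$ and the same $k$ we have $t\ge k/\pi_k$, that is, $t/T(k)\ge D^*(n)$. Therefore
\[
\pr(I_t\ne\emptyset)\le\pr(L\ge k)+V(2k,t)\le\pr(L\ge k)+Ce^{-cD^*(n_t)} .
\]
This is the required bound, since $cn^{-b}\le\pi_n\le1$ implies
\begin{equation}\label{nt}
ct^{1/(1+b)}\le n_t\le t .
\end{equation}
\end{proof}

\begin{proof}[Lower bounds on the probabilities in (i) and (ii)]
Condition on the past at the time when the site $k\ge1$ is first infected, and measure time from then on. No site of $[0,k]$ is in state $-1$. Put $j=\lceil2k/A'(k)\rceil$. Let $E$ be the event that a path from $(k,0)$ stays in $[0,k]$ until time $jT(k)$. Such a path is infected, and $\pr(E)\ge c\pi_ke^{-Cj}$ by Lemma \ref{arm}(iii).

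Let $X_0=k$. Let $X_{i+1}$ be the frontier at time $(i+1)T(k)$ of the process started at time $iT(k)$ from $\eta_{k,X_i}$. The increments of $X$ are i.i.d.\ and nonnegative, with mean $A'(k)$ and second moment at most $CT(k)^2$. As $\E(X_j-k)\ge2k$, the Paley--Zygmund inequality and (\ref{AM}) give
\[
\pr(X_j\ge2k)\ge cA'(k)^2/T(k)^2\ge ck^{-C}.
\]
Since $\eta_{k,x}$ is monotone in $x$, the variable $X_j$ is increasing.

On $E$ we can apply Lemma \ref{shield} in each period for which $X_i\le3k$. It shows inductively that the site $X_{i+1}$ has been infected in $\zeta^O$ by the end of that period. So on $E\cap\{X_j\ge2k\}$ the site $2k$ is infected at some time. By Harris--FKG this has conditional probability at least $ck^{-C}\exp(-Ck/A'(k))$.

The site $1$ is infected with positive probability. Multiplying over $k=1,2,4,\dots$ below $n$, and using (\ref{AM}) and (\ref{Dstar}), we find for large $n$
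\[
\pr(n\in I_t\mbox{ for some }t)\ge\exp\big(-D(n)(\log n)^C\big).
\]
This completes (i).

For (ii) take $n=n_t$. After $n$ is first infected, the process lives for a further time $t$ with conditional probability at least $c\pi_ne^{-Ct/T(n)}$, by Lemma \ref{arm}(iii). Here $t<(n+1)/\pi_{n+1}\le Cn/\pi_n$, so $t/T(n)\le Cn/M(n)\le CD(n)$. This completes (ii).
\end{proof}

\begin{proof}[Proof of (iii)]
The two upper bounds follow from (i), (ii), (\ref{Dbig}) and (\ref{nt}). For the lower bound, note that $k/\pi_k\le CkT(k)\le CT(k)^2$. Hence, for $k\le n_t$,
\[
\frac k{M(k)}=\frac{k/\pi_k}{T(k)}\le C(k/\pi_k)^{1/2}\le C\sqrt t .
\]
So $D(n_t)\le C\sqrt t\log t$, and (ii) applies.
\end{proof}

\section{Proof of Theorem \ref{thmnear}}

Throughout, $\delta=\mu-\mu_c>0$ is small and $N=\lfloor1/\delta\rfloor$.

\begin{proof}[Proof of the upper bound in (i)]
Let $E$ be the event that $I_N\ne\emptyset$ or $S_N$ meets $\{-N,N\}$. It contains the event of survival, and depends only on the construction in $[-N,N]\times[0,N]$. For the parameters $(\lambda,\mu_c)$ it has probability at most $2\exp(-N^{\varepsilon})$, with $\varepsilon$ from Theorem \ref{thmcrit}. Passing to $(\lambda,\mu)$ changes only the rate of the $(\mu-\lambda)$-arrows. In this box the likelihood ratio has second moment $\exp(4N^2\delta^2/(\mu_c-\lambda))\le C$. By the Cauchy--Schwarz inequality, $\theta(\lambda,\mu)\le C\exp(-N^\varepsilon/2)$. This is the claim, with a smaller $\varepsilon$.
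\end{proof}

\begin{proof}[Proof of the lower bound in (i)]
Here $H$, $V$ and $G$ refer to the parameter $\mu$, while $T$ keeps its critical meaning. Fix $K$ with $K(a-1)>a+4$, and put
\[
\ell=\lceil\delta^{-K}\rceil,\qquad t=4\ell/\delta,\qquad\tau=\lceil\delta^{-3}\rceil t .
\]
By (\ref{edge}), $\E R_t^+\ge4\ell$, while $\E(R_t^+)^2\le Ct^2$. So $H(2\ell,t)\ge\pr(R_t\ge2\ell)\ge c\delta^2$, and hence $H(2\ell,\tau)\ge1-e^{-c/\delta}$. By Lemma \ref{box}(i), $T(\lfloor\delta\ell\rfloor)\ge2\tau$. Using disjoint intervals of length $\lfloor\delta\ell\rfloor$ we get $V(\ell,2\tau)\ge1-e^{-c/\delta}$.

Let $\ell_i=3^i\ell$, $\tau_i=12^i\tau$ and $e_i=1-G(\ell_i,\tau_i)$. Each of the two boxes defining $G(\ell_{i+1},\tau_{i+1})$ contains two disjoint boxes to which (\ref{glue}) applies with $k\le24$, and crossing either one suffices. So $e_{i+1}\le(72e_i)^2$, and $e_i\le\exp(-c2^i/\delta)$.

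Start the process with $[0,\ell]$ infected. Put $s_0=0$ and $s_{i+1}=s_i+\ell_{i+1}^2\tau_{i+1}$. Suppose that, for each $i$, the box $[0,\ell_i]\times[s_i,s_{i+1}+\tau_{i+1}]$ is crossed vertically and the box $[0,\ell_{i+1}]\times[s_{i+1},s_{i+1}+\tau_{i+1}]$ is crossed horizontally in both directions. By (\ref{glue}) this fails with probability at most $C\sum_i\ell_{i+1}^2e_i\le1/4$. By switching, there is then an infinite path $\gamma$ which lies in $[0,\ell_i]$ during $[s_i,s_{i+1}]$ for each $i$.

Divide $[s_i,s_{i+1}]$ into $\ell_{i+1}^2$ periods of length $\tau_{i+1}$. At the start of a period let $x$ be the minimum of $\ell_{i+1}$ and the frontier. Call the period successful if during it $[0,x+1]$ is crossed from left to right by a path which first enters $x+1$ along a $\lambda$-arrow. Given the past, this has probability at least $\lambda/2\mu$. So, with probability at least $3/4$, there are at least $\ell_{i+1}$ successful periods in $[s_i,s_{i+1}]$ for every $i$.

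Suppose that both events occur. Assume that at time $s_i$ the path $\gamma$ is infected and the frontier is at least $\ell_i$. Then $\gamma$ stays infected until $s_{i+1}$. In each successful period the crossing meets $\gamma$, and so infects $x+1$. Hence the frontier is at least $\ell_{i+1}$ at time $s_{i+1}$. By induction the process survives.

Thus the process started from $[0,\ell]$ survives with probability at least $1/2$. Finally $\pr(I_1\supseteq[0,\ell])\ge\exp(-C\ell\log\ell)$: it suffices that there is no recovery mark in $[0,\ell]\times[0,1]$ and that successive $\lambda$-arrows lead from $0$ to $\ell$ by time $1$. Monotonicity completes the proof.
\end{proof}

\begin{proof}[Proof of (ii)]
By Section 3.4 of \cite{T}, $\max\bar I_t/t\to\alpha$ almost surely. So $\alpha\le\liminf\E\bar x_t/t$ by Fatou's lemma. Also $\E R_{2t}/t\to2\beta$. By (\ref{width}), Lemma \ref{box}(i) and monotonicity in $\mu$, we have $\E R^-_{2t}/t\to0$. Dividing by $t$ in Proposition \ref{main} and letting $t\to\infty$ gives
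\[
\alpha\le C(N^{-\kappa}\beta+N^{-r}).
\]
Since $r>2$ and $\beta\ge\delta$, this is at most $C\delta^\kappa\beta$.
\end{proof}

\section{Proof of Theorem \ref{thmd}}\label{Sd}

Write $\theta=\theta(\mu)$. For finite $A\subset\Z^d$ let $F(A)$ be the probability that the contact process with parameter $\mu$ started from $A$ survives. Then $F$ is harmonic for the contact process. In the graphical construction, $F(A\cup\{x\})-F(A)$ is the probability that there is an infinite path from $x$ and none from $A$. So for $I\subseteq S$ and $x\notin S$ the increments
\[
f_x=F(I\cup\{x\})-F(I),\qquad g_x=F(S\cup\{x\})-F(S)
\]
satisfy $0\le g_x\le f_x\le\theta$.

Consider the following bounded function of the Markov chain $(I_t,S_t)$:
\[
\Phi(I,S)=F(I)Z^{\nu-1},\qquad Z=F(S)+\max\{1,\nu\}\,\theta .
\]
It is modelled on the Az\'ema--Yor martingales of Brownian motion and its maximum. Let $k_x$ be the number of neighbours of $x$ in $I$. Since $F$ is harmonic, the generator of the chain applied to $\Phi$ equals
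\begin{multline*}
\sum_{x\notin S}k_x\Big\{\lambda\big[(F(I)+f_x)(Z+g_x)^{\nu-1}-F(I)Z^{\nu-1}\big]-\mu f_xZ^{\nu-1}\Big\}\\
=\lambda Z^{\nu-1}\sum_{x\notin S}k_x\Big\{(F(I)+f_x)\big[(1+g_x/Z)^{\nu-1}-1\big]-(\nu-1)f_x\Big\}.
\end{multline*}

Let $\nu\ge1$. Then $Z-(\nu-1)g_x\ge F(S)+\theta\ge F(I)+f_x$. The inequality $(1+u)^{1-\nu}\ge1-(\nu-1)u$ gives
\[
(1+g_x/Z)^{\nu-1}-1\le\frac{(\nu-1)g_x}{Z-(\nu-1)g_x}.
\]
As $g_x\le f_x$, every term of the sum is nonpositive, and $\Phi(I_t,S_t)$ is a supermartingale.

Let $\nu\le1$. Then $(1+u)^{\nu-1}-1\ge(\nu-1)u$ and $F(I)+f_x\le Z$. So every term is nonnegative, and $\Phi(I_t,S_t)$ is a submartingale.

On extinction $\Phi(I_t,S_t)$ is eventually $0$. On survival $|I_t|\to\infty$, because from a bounded number of infected sites the chance of extinction is bounded below. By Theorem 2.30 in Part I of \cite{L99}, $F(A)\to1$ as $|A|\to\infty$. Hence on survival $\Phi(I_t,S_t)$ tends to $(1+\max\{1,\nu\}\theta)^{\nu-1}$. This limit is at least $1$ if $\nu\ge1$, and at most $1$ if $\nu\le1$. Comparing its mean with the initial value
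\[
\Phi(\{0\},\{0\})=(1+\max\{1,\nu\})^{\nu-1}\theta^\nu
\]
gives both inequalities. \qed

\end{document}
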